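\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\tO}{\widetilde O}
\newcommand{\bZ}{\bar Z}
\newcommand{\bA}{\bar A}
\newcommand{\err}{\mathsf{err}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\top}{{\mathsf T}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}

\title{Robust Mean Estimation on Incomplete Data\\ up to the Breakdown Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each of $d$ coordinates is recorded in at least $\gamma N$ out of $N$ examples, and that an adversary rewrites $\varepsilon N$ of the examples. The mean can be estimated only if $\alpha:=1-2\varepsilon/\gamma$ is positive. We determine the optimal error in this whole range for distributions with bounded covariance. For failure probability $\delta$ with $\log(1/\delta)$ at most a small multiple of $\alpha\gamma N$, it is
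\[
\Theta\Big(\sqrt{d/(\alpha^2\gamma N)+\log(1/\delta)/(\gamma N)+\varepsilon/(\alpha\gamma)}\Big),
\]
and it is achieved in nearly-linear time. This answers a question of Hu and Reingold about sub-Gaussian rates and replaces their assumption $\gamma\ge C\varepsilon$ by the necessary one. We also extend their sub-Gaussian theorem to all $\gamma>2\varepsilon$. Near the breakdown point, missing entries raise the optimal error for Gaussians from $\sqrt{\log(1/\alpha)}$ to $1/\sqrt\alpha$.
\end{abstract}

\section{Introduction}

Picture an online marketplace that wants to know the average rating of each of its products. A typical customer rates only a few products, and some accounts are fake. The data form a matrix in which most entries are blank and some rows are arbitrary. A fake account can rate every product, so the number of fake accounts has to be compared with the number of ratings of the least-rated product. If they can supply half of those ratings, nothing can be done. We ask what can be done whenever they supply fewer.

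For complete data, the work of \citet{dkklms} and \citet{lrv} led to efficient robust estimators whose error does not grow with the dimension. \citet{hr} extended this theory to incomplete data. In their model, $\varepsilon N$ of the $N$ examples are corrupted and every coordinate is present at least $\gamma N$ times. They assume $\gamma\ge C\varepsilon$ and $\gamma N\ge C\log(d/\delta)$ for a large constant $C$. In time $\tO(Nd\log(1/\delta))$ and with failure probability $\delta$, they obtain the errors
\begin{equation}\label{eq:hr}
O\bigg(\sqrt{\frac{d+\log(1/\delta)}{\gamma N}+\frac{\varepsilon^2}{\gamma^2}\log\frac\gamma\varepsilon}\bigg)
\qquad\text{and}\qquad
O\bigg(\sqrt{\frac{d\log(d/\delta)}{\gamma N}+\frac\varepsilon\gamma}\bigg)
\end{equation}
for isotropic sub-Gaussian distributions (their Theorem 1) and for distributions with bounded covariance (their Theorem 2), respectively. They ask whether $d\log(d/\delta)$ can be replaced by $d+\log(1/\delta)$. For entries missing completely at random, \citet{ma} later gave an estimator that is optimal for diagonal covariances up to logarithmic factors in the dimension and the confidence level.

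We remove the logarithmic losses and go on to find the optimal error for every $\gamma>2\varepsilon$. Both earlier algorithms repeatedly impute the missing entries and call a complete-data estimator. Such an iteration contracts when $\varepsilon/\gamma$ is small enough to absorb the constant lost in each call. Near $\gamma=2\varepsilon$ there is no constant to spare, so we separate the search for a better guess from its verification. A randomized search, guided by the dual certificate of a spectral filter, finds a much better guess with constant probability. A pairwise test then recognizes it. The test lets the examples that see much of the disputed direction vote, and averages over the others. Its analysis rests on a new concentration bound for the coordinate-wise averages that remain after any $\gamma N$ examples are deleted.

\subsection{Corruption Model}\label{sec:model}

We use the model of \citet{hr}. Given a class $\cH$ of distributions on $\bR^d$, a possibly randomized adversary produces $X_1,\dots,X_N\in(\bR\cup\{*\})^d$ in four steps.
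\begin{enumerate}\setlength{\itemsep}{0pt}
\item It fixes a set $P_i\subseteq[d]$ of present coordinates for each $i\in[N]$.
\item It fixes distributions $\mathcal D_1,\dots,\mathcal D_N\in\cH$ with a common mean $\mu$. Then $X_i\sim\mathcal D_i$ are drawn independently.
\item After seeing the draws, it replaces at most $\varepsilon N$ pairs $(X_i,P_i)$ by anything it likes.
\item The entries of $X_i$ outside $P_i$ are hidden.
\end{enumerate}
Let $\Gamma_j$ be the set of examples in which coordinate $j$ is finally present, and let $M=\sum_j|\Gamma_j|\le Nd$. The dataset is \emph{$\gamma$-complete} if $|\Gamma_j|\ge\gamma N$ for all $j$. An algorithm \emph{achieves error $\err$} if, for every adversary, the probability that the dataset is $\gamma$-complete and the output $\nu$ has $\|\nu-\mu\|>\err$ is at most $\delta$.

By rounding, we may assume that $\varepsilon N$ and $\gamma N$ are integers. We write
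\[
k=\varepsilon N,\qquad n=\gamma N,\qquad \Delta=n-2k,\qquad \alpha=\Delta/n=1-2\varepsilon/\gamma .
\]
If $\Delta\le0$, two arbitrarily distant point masses can produce the same dataset. We therefore assume $\gamma>2\varepsilon$ throughout.

\subsection{Our Results}\label{sec:results}

The classes $\cH_1(\eta)$ and $\cH_2$ are defined in Section~\ref{sec:prelim}. In Theorems~\ref{thm:main}--\ref{thm:V} we assume
\begin{equation}\label{eq:hyp}
\gamma>2\varepsilon,\qquad \delta\in(0,1/2),\qquad \alpha\gamma N\ge C_0\log(1/\delta),
\end{equation}
where $C_0$ is an absolute constant. The algorithms are given $\varepsilon,\gamma$ and $\delta$.

\begin{theorem}\label{thm:main}
For the class $\cH_2$ of distributions with covariance at most $I$, an algorithm running in time $\tO((N+M)\log(1/\delta))$ achieves error
\begin{equation}\label{eq:main}
\err=O\bigg(\sqrt{\frac{d}{\alpha^2\gamma N}+\frac{\log(1/\delta)}{\gamma N}+\frac{\varepsilon}{\alpha\gamma}}\bigg).
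\end{equation}
\end{theorem}

\begin{theorem}\label{thm:subg}
For the class $\cH_1(\eta)$ of $1$-sub-Gaussian distributions with known covariance $\eta^2I$, an algorithm running in time $\tO(Nd\log(1/\delta))$ achieves error
\begin{equation}\label{eq:subg}
\err=O\bigg(\frac1{\sqrt\alpha}\sqrt{\frac{d+\log(1/\delta)}{\gamma N}+\frac{\varepsilon^2}{\gamma^2}\log\frac\gamma\varepsilon}\bigg).
\end{equation}
\end{theorem}

The algorithm of Theorem~\ref{thm:main} does not use the bound on the covariance, and it adapts to the actual distributions and missingness pattern. Let $V$ be the covariance matrix, given the choices in steps 1 and 2, of the vector of coordinate-wise averages of the present entries \emph{before} corruption.

\begin{theorem}\label{thm:V}
For arbitrary distributions with finite, unknown covariances, the algorithm of Theorem~\ref{thm:main} achieves error
\[
\err=O\Big(\alpha^{-1}\sqrt{\tr V+(\varepsilon N+\log(1/\delta))\,\|V\|}\Big).
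\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\gamma>2\varepsilon$ and $\delta\le1/20$. In each case below, for every estimator, some adversary always produces a $\gamma$-complete dataset and forces the stated error with probability greater than $\delta$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] For $\cH_2$: a constant multiple of the right-hand side of \eqref{eq:main}.
\item[(ii)] For the Gaussians $\cN(\mu,I)$, if $\alpha\le1/7$ and $\gamma\le4/5$: $\Omega\big(\sqrt{d/(\alpha\gamma N)+\min(d,1/\alpha)}\big)$.
\item[(iii)] For $\cH_2$ and $d=1$, if $\alpha\gamma N\le\frac14\log(1/\delta)$: $\Omega\big(\alpha^{-1/2}\delta^{-1/(2\alpha\gamma N)}\big)$.
\end{enumerate}
Parts (i) and (iii) use i.i.d.\ draws, and every example in them is either fully present or blank.
\end{theorem}

\paragraph{Tightness of bounds.}
By part (i), Theorem~\ref{thm:main} is optimal up to a constant factor in all five parameters. By part (iii), the last condition in \eqref{eq:hyp} is needed: without it, the error grows exponentially in $\log(1/\delta)/(\alpha\gamma N)$. When $\alpha$ is bounded away from zero, \eqref{eq:main} is the sub-Gaussian rate that \citet{hr} asked for, and \eqref{eq:subg} is their first bound in \eqref{eq:hr}. Neither theorem needs $\gamma N\ge\log d$.

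Part (ii) shows that \eqref{eq:subg} is optimal for $\eta=1$ and $\alpha\le1/7$, provided that $d\ge1/\alpha$ and $\gamma\le4/5$. For complete Gaussian data, the optimal dimension-independent error near the breakdown point is only $\Theta(\sqrt{\log(1/\alpha)})$ \citep{css,pn}. Thus missing entries cost an exponential factor here, although they cost nothing for $\cH_2$.

\paragraph{Complete data.}
Theorem~\ref{thm:main} appears to be new even for $\gamma=1$. Filtering algorithms were known to tolerate every $\varepsilon<1/2$, with error growing like $\alpha^{-1}$ \citep{zjs} or $\alpha^{-3/2}$ \citep{hlz}. \citet{css} obtained the optimal $\sqrt{\varepsilon/\alpha}$ in polynomial time by the sum-of-squares method, with constant confidence and $N=\Omega(d\log d)$. We obtain it in nearly-linear time and with the sharp dependence on $N,d$ and $\delta$. Theorem~\ref{thm:lower}(i) shows that the sample size in any such statement must also grow like $d/\alpha$ as $\alpha\to0$.

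\paragraph{Random missingness.}
Suppose that the sets $P_i$ are i.i.d.\ and independent of the values, and that all examples have covariance $\Sigma$. Put $q_j=\Pr[j\in P_i]$ and $\Sigma^{\rm IPW}_{jl}=\Sigma_{jl}\Pr[j,l\in P_i]/(q_jq_l)$. If $\min_jq_j\ge C(\varepsilon+\log(d/\delta)/N)$, the proof of Theorem~\ref{thm:V} gives squared error
\begin{equation}\label{eq:ipw}
O\big(\tr(\Sigma^{\rm IPW})/N+\|\Sigma^{\rm IPW}\|\,(\varepsilon+\log(1/\delta)/N)\big);
\end{equation}
see the end of Appendix~\ref{app:conc}. This removes the extra logarithmic factors from the upper bound of \citet{ma} for arbitrary contamination.

\subsection{Other Related Works}

Sub-Gaussian rates under a second-moment assumption are due to \citet{lm}. For complete data, they were combined with robustness and efficiency by \citet{dl}, \citet{dkp} and \citet{hlz}. \citet{ort} recently proved the underlying stability property without logarithmic loss and without median-of-means preprocessing. Other models of missingness, in which the pattern may depend on the values, are studied by \citet{liu}, \citet{ma}, \citet{vphk} and \citet{dkpit}.

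We borrow several tools. Filtering goes back to \citet{dkklms} and was made nearly linear by \citet{dhl}; our version uses the matrix-power potential of \citet{dkklt}. Descent on the distance to the mean appears in \citet{cfb}, and tournaments appear in \citet{lm}. Our deletion condition is a coordinate-weighted form of the resilience of \citet{scv}. The Gaussian rounding in Appendix~\ref{app:conc} follows \citet{dl}. The lower bounds use the posterior symmetrization of \citet{pn}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classes of Distributions}

The class $\cH_2$ contains all distributions with covariance $\Sigma\preceq I$. The class $\cH_1(\eta)$ contains those with covariance $\eta^2I$ that satisfy $\bE\exp\ip{X-\mu}{v}\le\exp(\|v\|^2/2)$ for all $v$. It is a subclass of $\cH_2$.

\subsection{Other Notations}

We write $\|\cdot\|$ for the Euclidean and operator norms, $T^c$ for $[N]\setminus T$, and $x_+$ for $\max(x,0)$. All implicit constants are absolute, and $\tO$ hides powers of $\log(Nd)$. Running times count exact arithmetic operations and random draws.

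For a $\gamma$-complete dataset, let $A_i$ be the diagonal matrix whose $j$-th entry is $n/|\Gamma_j|$ if $i\in\Gamma_j$ and $0$ otherwise. The \emph{residual} of example $i$ at a guess $\nu$ is $R_i(\nu)=A_i(X_i-\nu)$, which involves only present entries. Put $Z_i=R_i(\mu)$, $A_T=\sum_{i\in T}A_i$ and $Z_T=\sum_{i\in T}Z_i$. Then
\begin{equation}\label{eq:basic}
R_i(\nu)=Z_i+A_i(\mu-\nu),\qquad 0\preceq A_i\preceq I,\qquad \sum_iA_i=nI .
\end{equation}
In particular, $A_T\succeq(n-|T^c|)I$ and $\sum_i\|A_iv\|^2\le n\|v\|^2$. We often use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:cs}
\Big\|\sum_ic_ix_i\Big\|^2\le\Big(\sum_ic_i\Big)\Big\|\sum_ic_ix_ix_i^\top\Big\|\qquad(c_i\ge0).
\end{equation}

\section{Estimation under Deterministic Conditions}\label{sec:det}

In this section the dataset is fixed and $\gamma$-complete. We isolate the properties that the algorithm needs, and verify them in Section~\ref{sec:conc}.

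\subsection{The Conditions and a Filter}

\begin{definition}\label{def:good}
Let $K\ge1$ be an integer and let $r\ge0$. Suppose that $G\subseteq[N]$ satisfies
\begin{equation}\label{eq:good}
|G^c|\le k+K\qquad\text{and}\qquad\sum_{i\in G}Z_iZ_i^\top\preceq Kr^2I .
\end{equation}
The dataset is \emph{$(K,r)$-centered} if some such $G$ has $\|Z_G\|\le Kr$. It is \emph{$(K,r)$-resilient} if some such $G$ has
\begin{equation}\label{eq:res}
\sum_{j=1}^d\frac{(Z_T)_j^2}{\max(K,(A_T)_{jj})^2}\le r^2\qquad\text{for all }T\subseteq G\text{ with }|T^c|\le n .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:det}
Suppose that one of the following holds.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(A)] $k\le K\le n/3200$, the dataset is $(K,r)$-centered, and $\rho_*:=Kr/n$.
\item[(B)] $K\le\Delta/20$, the dataset is $(K,r)$-resilient, and $\rho_*:=r$.
\end{enumerate}
Algorithm~\ref{alg}, which is told $K$ and the case but not $r$, runs in time $\tO(N+M)$. With probability at least $0.9$, its output satisfies $\|\nu-\mu\|=O(\rho_*)$.
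\end{theorem}

Both cases use the following filter, proved in Appendix~\ref{app:filter}. Besides the weights, it returns a matrix that accounts for all the weight removed.

\begin{lemma}\label{lem:filter}
Given $\lambda>0$, $\kappa\in(0,1/2]$ and vectors $x_1,\dots,x_N\in\bR^d$ with at most $M$ nonzero entries in total, one can compute $w\in[0,1]^N$ and $Q\succeq0$ in time $\tO((N+M+d)\log(1/\kappa))$ such that
\begin{equation}\label{eq:cert}
1-w_i\le x_i^\top Qx_i\ \text{ for all }i,\qquad\lambda\tr Q=\sum_i(1-w_i),
\end{equation}
and, with probability at least $1-\kappa$,
\begin{equation}\label{eq:spec}
\sum_iw_ix_ix_i^\top\preceq12\lambda I .
\end{equation}
The matrix $Q$ is given explicitly as a nonnegative combination of rank-one projections.
\end{lemma}

Below, $\nu$ is the current guess, $v=\mu-\nu$ and $R_i=R_i(\nu)$. After filtering the $R_i$, we write $g=\sum_{i\in G}(1-w_i)$.

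\subsection{Improving the Guess When Outliers are Few}

\begin{lemma}\label{lem:few}
In case (A), suppose we are given $\nu$ and $\rho>0$ with $\|\nu-\mu\|\le\rho$ and $\rho\ge10^5\rho_*$. One call to the filter yields $\nu'$ with $\|\nu'-\mu\|\le\rho/2$, with probability at least $1-\kappa$.
\end{lemma}

\begin{proof}
Filter the $R_i$ with $\lambda=n^2\rho^2/(400K)$, and put $\nu'=\nu+\frac1n\sum_iw_iR_i$. By \eqref{eq:basic} and \eqref{eq:good},
\[
\Big\|\sum_{i\in G}R_iR_i^\top\Big\|\le2Kr^2+2n\rho^2\le\lambda/2 .
\]
So \eqref{eq:cert} gives $g\le\frac\lambda2\tr Q\le\frac12(g+|G^c|)$, that is, $g\le|G^c|\le2K$. Now
\[
n(\nu'-\mu)=Z_G-A_{G^c}v-\sum_{i\in G}(1-w_i)R_i+\sum_{i\notin G}w_iR_i .
\]
By \eqref{eq:cs} and \eqref{eq:spec}, this has norm at most $n\rho_*+2K\rho+\sqrt{K\lambda}+\sqrt{24K\lambda}\le n\rho/2$.
\end{proof}

\subsection{Improving the Guess Near the Breakdown Point}

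In case (B) we have $|G^c|<n/2$, but the filter may remove a large part of $G$. When it does, its certificate points toward $\mu$.

\begin{lemma}\label{lem:step}
In case (B), suppose we are given $\nu$ and $\rho>0$ with $\|\nu-\mu\|\le\rho$ and $\rho\ge120r$. In time $\tO(N+M)$ we can compute $\nu'$ such that $\|\nu'-\mu\|^2\le(1-200^{-2})\rho^2$ with probability at least a positive absolute constant.
\end{lemma}

\begin{proof}
Filter the $R_i$ with $\lambda=n\rho^2/600$ and $\kappa=1/2$. If $Q\neq0$, use its decomposition to draw a unit vector $y$ with $\bE\,yy^\top=\widehat Q:=Q/\tr Q$. Then draw $i$ with probability $y^\top A_iy/n$, and put $h=A_iy/\sqrt{y^\top A_iy}$. Note that $\|h\|\le1$. If $Q=0$, put $h=0$. Output one of the three points
\[
\nu+\frac1n\sum_iw_iR_i,\qquad\nu+\frac{\rho}{200}h,\qquad\nu-\frac{\rho}{200}h
\]
uniformly at random. Fix an outcome of the filter for which \eqref{eq:spec} holds.

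Suppose first that $g\le n/10$. The first point $\nu'$ satisfies
\[
n(\nu'-\mu)=\Big(\sum_{i\in G}w_iA_i-nI\Big)v+Z_G-\sum_{i\in G}(1-w_i)Z_i+\sum_{i\notin G}w_iR_i .
\]
Since $0.4nI\preceq\sum_{i\in G}w_iA_i\preceq nI$, the first term has norm at most $0.6n\rho$. The second has norm at most $nr$, by \eqref{eq:res} with $T=G$. By \eqref{eq:cs}, the last two have norms at most $nr$ and $\sqrt{6n\lambda}=0.1n\rho$. Hence $\|\nu'-\mu\|\le0.72\rho$.

Suppose now that $g>n/10$. Then \eqref{eq:cert} gives $0<\lambda\tr Q\le g+n/2\le6g$, and therefore
\[
\frac\lambda6\le\frac g{\tr Q}\le\sum_{i\in G}R_i^\top\widehat QR_i\le2Kr^2+2\sum_iv^\top A_i\widehat QA_iv .
\]
As $Kr^2\le\lambda/24$, we obtain
\[
\bE\ip hv^2=\frac1n\sum_iv^\top A_i\widehat QA_iv\ge\frac{\lambda}{24n}=\frac{\rho^2}{120^2}.
\]
Because $\ip hv^2\le\rho^2$, we have $|\ip hv|\ge\rho/200$ with probability at least $120^{-2}-200^{-2}$. In that event, one of the last two points is at squared distance at most $\rho^2-2(\rho/200)^2+(\rho/200)^2$ from $\mu$.
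\end{proof}

We next compare two guesses $\theta\ne\theta'$. Put $L=\|\theta'-\theta\|$, $u=(\theta'-\theta)/L$ and $c=(\theta+\theta')/2$. Let $\Lambda=\{i:u^\top A_iu\ge1/10\}$. The test has two stages and takes time $O(N+M)$.
\begin{enumerate}
\item Each $i\in\Lambda$ votes for $\theta$ if $\ip{R_i(c)}u<0$, and for $\theta'$ otherwise. If some guess receives more than $k+2K$ votes, such a guess wins.
\item Otherwise, put $m=n-|\Lambda|$ and $B=mA_{\Lambda^c}^{-1}$. Clip each number $\ip{BR_i(c)}u/L$ with $i\notin\Lambda$ to $[-\frac1{10},\frac1{10}]$, and let $F$ be the sum. Then $\theta$ wins if $F<0$, and $\theta'$ wins otherwise.
\end{enumerate}
The second stage is well defined. If it is reached, then $m\ge\Delta-4K\ge K$ and $A_{\Lambda^c}\succeq mI$, so $0\preceq B\preceq I$.

\begin{lemma}\label{lem:test}
In case (B), if $r\le L/100$ and one of the two guesses is within $L/100$ of $\mu$, then that guess wins.
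\end{lemma}

\begin{proof}
Say $\|\theta-\mu\|\le L/100$. The other case is symmetric, because the sign conditions that we establish are strict. For any diagonal matrix $S$ with $0\preceq S\preceq I$,
\begin{equation}\label{eq:three}
\frac{\ip{SR_i(c)}u}L=\frac{\ip{Z_i}{Su}}L+\frac{\ip{SA_i(\mu-\theta)}u}L-\frac{u^\top SA_iu}2 .
\end{equation}
The middle term is at most $1/100$ in absolute value. Let $O_S=\{i\in G:|\ip{Z_i}{Su}|\ge L/25\}$. By \eqref{eq:good}, $|O_S|\le625Kr^2/L^2\le K$.

Take $S=I$. For $i\in(\Lambda\cap G)\setminus O_I$, the value \eqref{eq:three} is less than $\frac1{25}+\frac1{100}-\frac1{20}=0$. So at most $K$ members of $G$ vote for $\theta'$. It receives at most $k+2K$ votes in all and cannot win in the first stage.

Suppose that the second stage is reached. Then $\theta'$ received at least $|\Lambda|-k-2K$ votes, so $|G^c\cap\Lambda|\ge|\Lambda|-k-3K$. Thus few members of $G^c$ are left:
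\[
|G^c\setminus\Lambda|\le2k+4K-|\Lambda|=m-\Delta+4K .
\]
Put $T=G\setminus(\Lambda\cup O_B)$. Then $|\Lambda^c\setminus T|\le m-\Delta+5K\le m$, and so $|T^c|\le n$.

Take $S=B$. For $i\in T$, the value \eqref{eq:three} is at most $\frac1{25}+\frac1{100}+\frac1{20}=\frac1{10}$ in absolute value, so it is not clipped. We sum its three terms over $T$.
\begin{itemize}\setlength{\itemsep}{0pt}
\item Since $B_{jj}\le m/\max(K,(A_T)_{jj})$, condition \eqref{eq:res} gives $\|BZ_T\|\le mr$. The first terms sum to at most $m/100$.
\item Since $0\preceq BA_T\preceq mI$, the second terms sum to at most $m/100$.
\item We have $BA_{\Lambda^c}=mI$, and $u^\top BA_iu<1/10$ for $i\notin\Lambda$. Hence $u^\top BA_Tu\ge m-m/10$, and the third terms sum to at most $-9m/20$.
\end{itemize}
The examples in $\Lambda^c\setminus T$ add at most $m/10$. Therefore $F\le m/50-9m/20+m/10<0$.
\end{proof}

\begin{lemma}\label{lem:many}
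In case (B), suppose we are given $\nu$ and $\rho>0$ with $\|\nu-\mu\|\le\rho$ and $\rho\ge10^5\rho_*$. In time $\tO((N+M)\log^2(1/\kappa))$ we can compute $\nu'$ with $\|\nu'-\mu\|\le\rho/2$, with probability at least $1-\kappa$.
\end{lemma}

\begin{proof}
Put $b=\rho/202$, so that $b\ge120r$. Starting from $\nu$, apply Lemma~\ref{lem:step} repeatedly, each time multiplying the radius by $(1-200^{-2})^{1/2}$, until the radius is at most $b$. This takes a constant number of steps, so all of them succeed with constant probability. With probability $1-\kappa$, a list of $O(\log(1/\kappa))$ independent trials contains a point $\theta^*$ with $\|\theta^*-\mu\|\le b$.

Test every pair of distinct points in the list. Score each point by its largest distance to a point that beats it (zero if there is none), and let $\nu'$ have the smallest score. By Lemma~\ref{lem:test}, $\theta^*$ beats every point at distance at least $100b$ from it. So $\theta^*$ has score at most $100b$, and so does $\nu'$. This forces $\|\nu'-\theta^*\|\le100b$, whence $\|\nu'-\mu\|\le101b=\rho/2$.
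\end{proof}

\subsection{Iterating without Knowing the Scale}

\begin{algorithm}[ht]
Let $\nu_0$ be the coordinate-wise median of the present entries\;
Let $s$ be the $(k+K+1)$-th largest of the norms $\|R_i(\nu_0)\|$. If $s=0$, return $\nu_0$\;
Put $\rho_0=2Ns$, $\tau=\lceil\log_2(4N^3\sqrt d)\rceil$ and $\kappa=1/(10\tau)$\;
\For{$t=0,\dots,\tau-1$}{
Compute $\nu'$ from $(\nu_t,\rho_t)$ by Lemma~\ref{lem:few} in case (A), or by Lemma~\ref{lem:many} in case (B)\;
Let $\nu_{t+1}$ be the projection of $\nu'$ onto the ball of radius $\rho_t$ around $\nu_t$, and put $\rho_{t+1}=\rho_t/2$\;
}
Return $\nu_\tau$\;
\caption{Mean estimation on incomplete data for $\gamma>2\varepsilon$}\label{alg}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $v=\mu-\nu_0$. We first bound $\rho_0$ from above. For $i\in G$, \eqref{eq:good} gives $\|Z_i\|\le\sqrt Kr$, so each present entry $(X_i)_j$ is within $Nr$ of $\mu_j$. These entries form a strict majority in every coordinate, so $\|v\|\le N\sqrt d\,r$. One of the $k+K+1$ largest residuals belongs to $G$. Hence $s\le\sqrt Kr+\|v\|\le2N^2\sqrt d\,\rho_*$, which gives $\rho_\tau\le\rho_*$.

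Next we claim that
\begin{equation}\label{eq:init}
\|v\|\le6\rho_*+Ns .
\end{equation}
Obtain $T$ from $G$ by discarding the examples with the $k+K$ largest residuals. Then $|T^c|\le2k+2K$ and $\|Z_T+A_Tv\|\le Ns$. In case (B), $A_T\succeq KI$, and \eqref{eq:res} gives $\|A_T^{-1}Z_T\|\le r$. In case (A), $A_T\succeq(n/2)I$, and \eqref{eq:cs} gives $\|Z_T\|\le Kr+\sqrt2Kr$, so $\|A_T^{-1}Z_T\|\le6\rho_*$. In both cases $A_T\succeq I$, and \eqref{eq:init} follows. This settles the case $s=0$.

If $s>0$, let $t_*\le\tau$ be the first index with $\rho_{t_*}<10^5\rho_*$. If $t_*=0$, then $\|\nu_0-\mu\|=O(\rho_*)$ by \eqref{eq:init}. Otherwise \eqref{eq:init} gives $\|\nu_0-\mu\|\le\rho_0$. Projecting onto a ball that contains $\mu$ does not increase the distance to $\mu$. So Lemmas~\ref{lem:few} and~\ref{lem:many} give $\|\nu_t-\mu\|\le\rho_t$ for all $t\le t_*$, with probability at least $1-\tau\kappa=0.9$. The later iterations move the guess by at most $2\rho_{t_*}=O(\rho_*)$ in total.
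\end{proof}

\section{Finite Sample Concentration}\label{sec:conc}

The next lemma, proved in Appendix~\ref{app:conc}, supplies the deterministic conditions. The difficult parts are (c) and (d). There we must show that deleting up to $n$ examples causes a small bias in the coordinates that retain only a few entries.

\begin{lemma}\label{lem:conc}
There is an absolute constant $C_1$ such that the following holds for $\delta\in(0,1/2)$ and every integer $K$ with $C_1\log(1/\delta)\le K\le n$. Except with probability $\delta/2$, either the dataset is not $\gamma$-complete, or it is
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] $(K,r)$-centered with $Kr/n=O\big(\sqrt{\tr V+K\|V\|}\big)$, if $K\ge k$;
\item[(b)] $(K,r)$-resilient with $r=O\big((n/K)\sqrt{\tr V+n\|V\|}\big)$;
\item[(c)] $(K,r)$-resilient with $r=O\big(\sqrt{n/K}+\sqrt{nd}/K\big)$, if $\cH=\cH_2$;
\item[(d)] $(K,r)$-resilient with $r=O\big(\sqrt{(n+d)/K}\big)$, if $\cH=\cH_1(\eta)$.
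\end{enumerate}
Moreover, if $\cH=\cH_2$ and a $\gamma$-complete outcome is possible, then $\|V\|\le2/n$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:subg} and \ref{thm:V}]
Fix a small absolute constant $c_0\le1/3200$, and put $K_0=k+\lceil C_1\log(1/\delta)\rceil$. If $K_0\le c_0n$, use case (A) with $K=K_0$. Otherwise use case (B) with $K=\lfloor\Delta/20\rfloor$. This is at least $C_1\log(1/\delta)$ by \eqref{eq:hyp}, if $C_0$ is large enough.

Run Algorithm~\ref{alg} independently $O(\log(1/\delta))$ times, and return the output whose median distance to all the outputs is smallest. Suppose the dataset satisfies the conclusions of Lemma~\ref{lem:conc}. Then, except with probability $\delta/2$, two thirds of the runs have error $O(\rho_*)$, and so does the returned point. The selection takes time $O(d\log^2(1/\delta))=O(M\log(1/\delta))$, since $M\ge nd$.

In case (A), part (a) of the lemma gives Theorem~\ref{thm:V}. For $\cH_2$ it gives error $O(\sqrt{(d+k+\log(1/\delta))/n})$, which proves Theorem~\ref{thm:main}. This also proves Theorem~\ref{thm:subg} when $k\le d+\log(1/\delta)$. When $k>d+\log(1/\delta)$, we have $\log(d/\delta)\le k\le c_0n$. For small $c_0$ the hypotheses of \citet[Theorem 1]{hr} then hold. For Theorem~\ref{thm:subg} we run their algorithm instead, and obtain the first bound in \eqref{eq:hr}.

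In case (B), we have $K=\Theta(\alpha n)$, and at least one of $k$ and $\log(1/\delta)$ is $\Omega(n)$. Parts (b) and (d) then give Theorems~\ref{thm:V} and~\ref{thm:subg}. Part (c) gives squared error $O(1/\alpha+d/(\alpha^2n))$. If $k\ge c_0n/2$, then $1/\alpha=O(\varepsilon/(\alpha\gamma))$. Otherwise $1/\alpha\le2=O(\log(1/\delta)/n)$. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Lower Bounds via Two Competing Explanations}\label{sec:lower}

Our adversaries draw $\mu$ from a prior and assign roles to the $N$ positions by a uniformly random permutation. Only the multiset of examples then carries information. We use the following form of the symmetrization of \citet{pn}.

\begin{claim}\label{cl:twin}
Let $(F_\mu)$ be a family of distributions on $\bR^d$. Suppose that, on an event $\cE$, the adversary acts as follows.
\begin{itemize}\setlength{\itemsep}{0pt}
\item It selects a list $\cW$ of examples, possibly annotated with side information.
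\item It draws $\mu'$ afresh from the conditional law of $\mu$ given $\cE$ and $\cW$.
\item It leaves the examples in $\cW$, $k$ full examples from $F_\mu$, $k$ full examples from $F_{\mu'}$, and blanks. These $2k$ examples are independent given $(\mu,\mu',\cW)$.
\end{itemize}
Then every estimator has error at least $R$ with probability at least $\frac12\Pr[\cE,\ \|\mu-\mu'\|\ge2R]$.
\end{claim}

\begin{proof}
Given $\cE$, exchanging $\mu$ and $\mu'$ preserves their joint law with the dataset. If $\|\mu-\mu'\|\ge2R$, then any estimate is at distance at least $R$ from one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Parts (i) and (iii).} Use $n$ full examples and $N-n$ blanks. The classical lower bound for the mean of $\cN(\mu,I)$ gives $\Omega(\sqrt{(d+\log(1/\delta))/n})$. For $k\ge1$, the bound $\Omega(\sqrt{k/n})$ is also standard. Compare the point mass at $0$ with the law that moves mass $k/(10n)$ to $\sqrt{n/k}\,e_1$. With probability at least $0.9$, the adversary can reset all the nonzero draws to $0$. This proves (i) for $\alpha>1/7$.

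For the remaining cases, draw the examples from a mixture $(1-p)F_\mu+pF^*_\mu$, where $F_\mu$ is a point mass. Let $\ell$ count the draws from $F^*_\mu$, and let $\cE=\{\Delta\le\ell\le\Delta+k\}$. On $\cE$, keep $\Delta$ draws from $F^*_\mu$ as $\cW$, keep $k$ draws from $F_\mu$, and overwrite the other $k$ examples with $F_{\mu'}$. Off $\cE$, do nothing. We use two mixtures, each with mean $\mu$ and covariance at most $I$.
\begin{itemize}
\item Let $\mu=\pm\sqrt{(1-p)/p}\,e_1$ with a uniform sign. Let $F_\mu$ and $F^*_\mu$ be the point masses at $\mu/(1-p)$ and at $0$. Given $\cE$, we have $\mu'=-\mu$ with probability $1/2$.
\item Let $\mu\sim\cN(0,I/p)$. Let $F_\mu$ be the point mass at $\mu$, and let $F^*_\mu=\cN(\mu,I/p)$. Given $\cE$, we have $\mu-\mu'\sim\cN\big(0,\frac2{p(\Delta+1)}I\big)$. So $\|\mu-\mu'\|^2=\Omega(d/(p\Delta))$ with probability at least $1/2$.
\end{itemize}
For (i) with $\alpha\le1/7$, take $p=\alpha$, and note that $k\ge3\Delta$. The binomial variable $\ell$ has mean and median $\Delta$, so Markov's inequality gives $\Pr[\cE]\ge\frac12-\frac14$. Claim~\ref{cl:twin} yields the errors $\Omega(\alpha^{-1/2})$ and $\Omega(\sqrt{d/(\alpha^2n)})$, each with probability at least $1/16$.

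For (iii), use the first mixture with $p=x\alpha$, where $x=e(5\delta)^{1/\Delta}\le1/2$. Then
\[
\Pr[\cE]\ge\Pr[\ell=\Delta]\ge(n/\Delta)^\Delta p^\Delta e^{-2pn}\ge(x/e)^\Delta=5\delta .
\]
So the error is at least $(2p)^{-1/2}=\Omega(\alpha^{-1/2}\delta^{-1/(2\Delta)})$ with probability at least $5\delta/4$.

\emph{Part (ii).} Let $F_\mu=\cN(\mu,I)$, and let $\cE$ be the sure event. With $n$ full examples, the prior $\cN(0,I)$, and any fixed $\Delta$ of the examples as $\cW$, Claim~\ref{cl:twin} gives the error $\Omega(\sqrt{d/\Delta})$. This term is already known for complete data \citep{pn}.

For the other term, put $d'=\min(d,\lfloor k/(3\Delta)\rfloor)=\Omega(\min(d,1/\alpha))$. Let $\mu_1,\dots,\mu_{d'}$ be independent uniform signs, and let the other coordinates of $\mu$ be zero. Start with
\begin{itemize}\setlength{\itemsep}{0pt}
\item $k$ full examples and $k-3\Delta d'$ blanks;
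\item for each $j\le d'$, a group of $4\Delta$ examples that show only coordinate $j$;
\item $\Delta$ examples that show only the coordinates beyond $d'$.
\end{itemize}
This uses $n+\Delta d'\le7n/6\le N$ positions, and all others are blank.

In group $j$, accept a value $z$ with probability $\min(1,e^{-2\mu_jz})$. Accepted values have density proportional to $e^{-(|z|+1)^2/2}$, and the acceptance rate is $\Pr[|\cN(0,1)|>1]>1/4$. Neither depends on $\mu_j$. With probability at least $1/2$, the group has at least $\Delta$ accepted values. In that case call $j$ \emph{hidden} and keep the first $\Delta$ of them. Otherwise keep the first $\Delta$ members of the group.

Let $\cW$ consist of the kept examples and the last $\Delta$ examples above, annotated with the set of hidden coordinates. Overwrite the $3\Delta d'$ other group members and the $k-3\Delta d'$ blanks with full draws from $F_{\mu'}$. This changes $k$ examples and leaves $n$ entries in every coordinate. The posterior of $\mu$ is a product measure that is uniform on each hidden coordinate. So the events $\mu_j\neq\mu_j'$ for $j\le d'$ are independent, each with probability at least $1/4$. Hence $\|\mu-\mu'\|^2=\Omega(d')$ with probability at least $1/4$, and Claim~\ref{cl:twin} completes the proof.
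\end{proof}

\section{Conclusions and Future Research}

For bounded covariance, we have matched the optimal error in nearly-linear time throughout the range in which the mean is identifiable. Three issues remain. First, for sub-Gaussian distributions near the breakdown point, our bounds need not match when $d\ll1/\alpha$ or when $\gamma$ is close to $1$. Second, the constant in the running time of Lemma~\ref{lem:many} is absolute but enormous, so a practical algorithm for that regime would need a more efficient search. Third, we have not addressed list-decoding for $\gamma\le2\varepsilon$, which \citet{hr} also raised.

\appendix

\section{Proof of Lemma~\ref{lem:filter}}\label{app:filter}

Start with all $w_i=1$ and $Q=0$. A \emph{round} uses a matrix $U\succeq0$ of trace one and the scores $f_i=x_i^\top Ux_i$. If $\sum_iw_if_i\le\lambda$, it does nothing. Otherwise, it finds by sorting a number $c>0$ with $\sum_iw_i\min(f_i,1/c)=\lambda$, and sets
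\[
w_i'=w_i\big(1-\min(cf_i,1)\big),\qquad Q'=Q+cU .
\]
Then $w_i-w_i'\le cf_i$ and $\sum_i(w_i-w_i')=c\lambda$, so \eqref{eq:cert} is preserved. In either case, the new weights satisfy $\sum_iw_i'f_i\le\lambda$.

Let $H=\sum_iw_ix_ix_i^\top$. The first round uses $U=I/d$, after which $\tr H\le d\lambda$. Fix an integer $p\ge1$ with $p=O(\log2d)$ and $q:=2p+1\ge\log_2d$. We stop if $H=0$. Each later round draws a fresh $d\times J$ matrix $\Pi$ with independent $\cN(0,1/J)$ entries, and uses $U\propto H^p\Pi\Pi^\top H^p$.

Take $J=O(\log(Nd/\kappa))$. By the chi-squared tail bound, with probability at least $1-\kappa$, in all the rounds below $\|\Pi^\top z\|^2$ lies between $\frac12\|z\|^2$ and $\frac32\|z\|^2$ for each of the vectors $z=H^px_i$ and $z=H^pe_j$. Then $x_i^\top H^{2p}x_i\le3f_i\tr H^{2p}$. So the matrix $H'$ after the round satisfies
\[
\tr(H^{q-1}H')\le3\lambda\tr H^{q-1}.
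\]

If $z$ is a unit eigenvector of $H'$ with eigenvalue $b$, then Jensen's inequality and $H\succeq H'$ give $z^\top H^{q-1}z\ge(z^\top Hz)^{q-1}\ge b^{q-1}$. Summing over an eigenbasis gives $\tr(H')^q\le\tr(H^{q-1}H')$. Write $\|\cdot\|_q$ for the Schatten norm. H\"older's inequality now yields
\[
\|H'\|_q^q\le3\lambda d^{1/q}\|H\|_q^{q-1}\le6\lambda\|H\|_q^{q-1}.
\]
Thus the potential $\Phi=\log(\|H\|_q/(6\lambda))$ obeys $\Phi'\le(1-1/q)\Phi$. It starts below $\log d$. After $O(q\log\log4d)$ rounds it is at most $\log2$, which gives \eqref{eq:spec}.

A round needs $pJ$ products of $H$ with a vector, each costing $O(N+M+d)$. Every $U$ is an explicit combination of projections onto coordinate axes or onto columns of $H^p\Pi$. \qed

\section{Proof of Lemma~\ref{lem:conc}}\label{app:conc}

\subsection{Passing to the Uncorrupted Data}

Condition on the adversary's choices in steps 1 and 2. Let $N_j$ be the number of examples that contain coordinate $j$ before corruption. We may assume $N_j\ge n-k\ge n/2$ for all $j$, since otherwise the dataset cannot become $\gamma$-complete.

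Define $\bA_i$ and $\bZ_i$ like $A_i$ and $Z_i$, but from the uncorrupted data and with $N_j$ in place of $|\Gamma_j|$. The vectors $\bZ_i$ are independent and have mean zero. Moreover,
\[
0\preceq\bA_i\preceq2I,\qquad\sum_i\bA_i=nI,\qquad W:=\sum_i\operatorname{Cov}(\bZ_i)=n^2V .
\]
For a unit vector $u$, we write $z_i=\ip{\bZ_i}u$ and $a_i=u^\top\bA_iu$. Thus $0\le a_i\le2$ and $\sum_ia_i=n$. For $\cH_2$ we have $\bE z_i^2\le\|\bA_iu\|^2\le2a_i$. This gives $\|W\|\le2n$, which is the last assertion of the lemma. For $\cH_1(\eta)$ we also have $\bE e^{\theta z_i}\le e^{\theta^2a_i}$ for all real $\theta$.

On a $\gamma$-complete dataset, every uncorrupted example satisfies $Z_i=D\bZ_i$ and $A_i=D\bA_i$. Here $D=\operatorname{diag}(N_j/|\Gamma_j|)\preceq2I$, because $N_j\le|\Gamma_j|+k$. We will find a set $E$ with $|E|\le K$, and take $G$ to be the set of uncorrupted examples outside $E$. It then suffices to verify the inequalities of Definition~\ref{def:good} for the barred quantities, at the cost of doubling $r$. All the failure probabilities below add up to $O(e^{-\Omega(K)})$, which is at most $\delta/2$ for large $C_1$.

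\subsection{Truncation, and Parts (a) and (b)}

We use Talagrand's inequality in the form of \citet[Theorem 1.1]{kr}. Let $S$ be a supremum, over a countable family, of sums of independent centered variables with values in $[-1,1]$. Let $\sigma^2$ bound the variance of each sum. Then
\[
\Pr[S\ge\bE S+y]\le\exp\big(-y^2/(4\bE S+2\sigma^2+3y)\big)\qquad(y>0).
\]
Let $\varphi$ be $1$-Lipschitz, with $\varphi(0)=0$ and $|\varphi|\le t$. Symmetrization and the contraction principle \citep[Theorem 4.12]{lt} bound the expectation of the supremum below by $4\sqrt{\tr W}$. Hence, with probability at least $1-e^{-x}$,
\begin{equation}\label{eq:tal}
\sup_{\|u\|=1}\sum_i\big(\varphi(z_i)-\bE\varphi(z_i)\big)=O\big(\sqrt{\tr W}+\sqrt{x\|W\|}+tx\big).
\end{equation}
If $W=0$, there is nothing to prove. Otherwise, for a large constant $C_2$, fix
\[
t=C_2\big(\sqrt{\|W\|/K}+\sqrt{\tr W}/K\big).
\]

\begin{claim}\label{cl:trunc}
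With probability at least $1-2e^{-K/C_2}$, there is a set $E$ with $|E|\le K$ such that
\begin{equation}\label{eq:E}
\sum_{i\notin E}\bZ_i\bZ_i^\top\preceq12Kt^2I\qquad\text{and}\qquad\|\bZ_{E^c}\|=O(Kt).
\end{equation}
For each fixed $s>0$ and $x\ge K$, outside a further event of probability $e^{-x}$,
\begin{equation}\label{eq:over}
\sup_{\|u\|=1}\sum_{i\notin E}(|z_i|-s)_+=O(\|W\|/s+tx).
\end{equation}
\end{claim}

\begin{proof}
Apply \eqref{eq:tal} with $\varphi(z)=\min(z^2,t^2)/(2t)$ and $x=K/C_2$. For large $C_2$, this gives $\sum_i\min(z_i^2/t^2,1)\le K/8$ for all unit $u$. By scaling,
\[
\sum_i\min\big(\ip{\bZ_i}y^2,1\big)\le(1+t^2\|y\|^2)K/8\qquad\text{for all }y\in\bR^d .
\]
By Lemma~\ref{lem:filter}, there exist $w$ and $Q$ that satisfy \eqref{eq:cert} and \eqref{eq:spec} for the vectors $\bZ_i$ and $\lambda=Kt^2/2$. Draw $y\sim\cN(0,Q)$. Since $\bE\min(\chi_1^2,1)>1/2$,
\[
\sum_i(1-w_i)\le\sum_i\min(\bZ_i^\top Q\bZ_i,1)\le2\,\bE_y\sum_i\min\big(\ip{\bZ_i}y^2,1\big)\le\frac K4(1+t^2\tr Q).
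\]
By \eqref{eq:cert}, the right-hand side equals $K/4+\frac12\sum_i(1-w_i)$. Therefore $\sum_i(1-w_i)\le K/2$. The set $E=\{i:w_i<1/2\}$ has size at most $K$ and satisfies the first part of \eqref{eq:E}.

Next let $\varphi$ be clipping to $[-t,t]$, so that $|z-\varphi(z)|\le z^2/t$. Since $\bE z_i=0$, we have $\sum_i\bE\varphi(z_i)\le\|W\|/t$. So \eqref{eq:tal} with $x=K/C_2$ gives $\sum_i\varphi(z_i)=O(Kt)$ for all unit $u$. Then
\[
\sum_{i\notin E}z_i\le\sum_i\varphi(z_i)+Kt+\sum_{i\notin E}z_i^2/t=O(Kt).
\]
Finally, let $\varphi(z)=\min((|z|-s)_+,t)$. We have $\varphi(z)\le z^2/s$ and $(|z|-s)_+\le\varphi(z)+z^2/t$. So \eqref{eq:tal} and \eqref{eq:E} give \eqref{eq:over}.
\end{proof}

For (a), removing the at most $k\le K$ corrupted examples from $E^c$ changes $\bZ_{E^c}$ by $O(Kt)$, by \eqref{eq:cs}. So the dataset is $(K,O(t))$-centered, and $Kt/n=O(\sqrt{\tr V+K\|V\|})$.

For (b), use \eqref{eq:over} with $s=\sqrt{\|W\|/n}$ and $x=K$. For every $T\subseteq E^c$ with $|T^c|\le n$,
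\[
\|\bZ_T\|\le\|\bZ_{E^c}\|+ns+O(\|W\|/s+tK)=O\big(Kt+\sqrt{n\|W\|}\big).
\]
Dividing by $K$ gives \eqref{eq:res} with the stated $r$.

\subsection{Coordinates with Few Remaining Entries: Parts (c) and (d)}

Let $\mathcal U$ be the union, over nonempty $J\subseteq[d]$, of a $\frac12$-net of the unit sphere of $\bR^J$ with at most $5^{|J|}$ points. Then $|\mathcal U|\le6^d\le e^{2d}$. Let $m$ range over the values $K,2K,4K,\dots$ that are at most $2n$. We will show that, for all such $m$, all $u\in\mathcal U$ and all $T\subseteq E^c$,
\begin{equation}\label{eq:scale}
|T^c|\le n\ \text{ and }\ \sum_{i\in T}a_i\le m\qquad\Longrightarrow\qquad\sum_{i\in T}z_i\le r\sqrt{mK}.
\end{equation}

This implies resilience. Given $T$, let $J_m=\{j:(\bA_T)_{jj}\le m\}$. Every unit vector supported on $J_m$ has $\sum_{i\in T}a_i\le m$. By \eqref{eq:scale} and the net property, the restriction of $\bZ_T$ to $J_m$ has norm at most $2r\sqrt{mK}$. Assign each coordinate $j$ to the smallest $m$ with $j\in J_m$, so that $\max(K,(\bA_T)_{jj})\ge m/2$. The left-hand side of \eqref{eq:res}, for the barred quantities, is then at most $\sum_m16r^2K/m\le32r^2$.

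To prove \eqref{eq:scale} for all $T$ at once, we subtract a multiple of $a_i$ from $z_i$ and clip from below. The subtraction makes the sum over all examples small. The clipping limits what a deletion can gain.

\paragraph{Part (c).} Take $E$ from Claim~\ref{cl:trunc}. Fix $m$ and $u$, and put
\[
s=\sqrt{n/(m+d)},\qquad\xi_i=\max\big(\min(z_i,s)-sa_i,\ -1/s\big).
\]
For every $T$ as in \eqref{eq:scale},
\begin{equation}\label{eq:split}
\sum_{i\in T}z_i\le\sum_{i\notin E}(z_i-s)_++sm+\frac ns+\sum_{i=1}^N\xi_i .
\end{equation}
Using $\max(x,y)=(x+y+|x-y|)/2$ and $\bE z_i^2\le2a_i$, we get
\[
\bE\xi_i\le\bE\max(z_i-sa_i,-1/s)\le\tfrac12\Big(-sa_i-1/s+\sqrt{2a_i+(1/s-sa_i)^2}\Big)\le0 .
\]
Also $\xi_i\le s$ and $|\xi_i|\le|z_i|+\min(sa_i,1/s)\le|z_i|+\sqrt{a_i}$, so $\bE\xi_i^2\le6a_i$. Since $e^y\le1+y+y^2$ for $y\le1$,
\[
\bE\exp\Big(\sum_i\xi_i/s\Big)\le e^{6n/s^2}=e^{6(m+d)} .
\]
By Markov's inequality and a union bound, $\sum_i\xi_i\le8s(m+d)$ for all $u\in\mathcal U$, except with probability $e^{-2m}$.

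Bound the first term of \eqref{eq:split} by \eqref{eq:over} with $x=\sqrt{mK}$, and recall that $\|W\|\le2n$. This gives
\[
\sum_{i\in T}z_i=O\big(\sqrt{n(m+d)}+t\sqrt{mK}\big).
\]
As $\tr W\le2nd$ and $m\ge K$, we obtain \eqref{eq:scale} with $r=O(\sqrt{n/K}+\sqrt{nd}/K)$. The second-moment bound follows from \eqref{eq:E}. The additional failure probability is $\sum_m(e^{-2m}+e^{-\sqrt{mK}})=O(e^{-K})$.

\paragraph{Part (d).} Take $E=\emptyset$. The sub-Gaussian bound gives $\bE e^{z_i^2/16}\le(1-a_i/4)^{-1/2}\le e^{a_i/4}$. A union bound over a $\frac14$-net of size $9^d$ yields $\|\sum_i\bZ_i\bZ_i^\top\|=O(n+d)$, except with probability $e^{-n}$. This is the required second-moment bound.

Now fix $m$ and $u$, and put
\[
s=\sqrt{(n+d)/m},\qquad\xi_i=\max(z_i-sa_i,\,-4/s),\qquad y_i=s^2a_i .
\]
Then
\[
\bE e^{s\xi_i/2}\le e^{-y_i/4}+e^{-2}\Pr[z_i<(y_i-4)/s].
\]
If $y_i\ge2$, this is at most $e^{-1/2}+e^{-2}<1$. If $y_i<2$, Chebyshev's inequality bounds it by $1-y_i/6+e^{-2}y_i/2\le1$. Hence $\sum_i\xi_i\le4(m+d)/s$ for all $u\in\mathcal U$, except with probability $e^{-2m}$. For every $T$ as in \eqref{eq:scale},
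\[
\sum_{i\in T}z_i\le sm+\frac{4n}s+\frac{4(m+d)}s=O\big(\sqrt{m(n+d)}\big).
\]
This is \eqref{eq:scale} with $r=O(\sqrt{(n+d)/K})$, and the lemma is proved. \qed

\paragraph{Proof of \eqref{eq:ipw}.}
Parts (a) and (b) used only that the $\bZ_i$ are independent with mean zero, and that $D\preceq2I$. With random patterns, we do not condition on step 1, and we put $N_j=Nq_j$. Then $W=n^2\Sigma^{\rm IPW}/N$. By the Chernoff bound, except with probability $\delta$, all the counts after corruption satisfy $|\Gamma_j|\ge Nq_j/2$. In that event $D\preceq2I$, and the dataset is $\gamma$-complete for $\gamma=\min_jq_j/2$, which has $\alpha\ge1/2$. The proof of Theorem~\ref{thm:V} applies with $V=\Sigma^{\rm IPW}/N$. Replacing $\delta$ by $\delta/2$ gives \eqref{eq:ipw}. \qed

\end{document}
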